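\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{Ultra log-concavity beyond matroid intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schweitzer proved that the numbers of common independent sets of two matroids
on $n$ elements are ultra log-concave, together with a weighted version for
sums of two $M^\natural$-concave functions. We prove a stronger inequality
under a weaker hypothesis. The second matroid may be replaced by any
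simplicial complex that restricts to a matroid on each independent set of the
first. The parameter $n-k+1$ in the $k$-th inequality may be replaced by the
average number of points of a contraction of the first matroid. Both
improvements hold in the weighted setting. As a consequence we prove Larson's
ultra log-concavity conjecture for all delta-matroids, and its analogues for
multimatroids and symplectic matroids. We also determine when equality holds
in Schweitzer's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements. We write $X+i$ for $X\cup\{i\}$ and $X-i$
for $X\setminus\{i\}$. A \emph{point} of a matroid is a parallel class of
non-loops.

Call $f\colon 2^E\to\R_{\ge0}$ an \emph{exchange weight} if, for all
$X,Y\subseteq E$ and $i\in X\setminus Y$,
\begin{equation}\label{eq:exchange}
f(X)f(Y)\le\max\Big\{f(X-i)f(Y+i),\
\max_{j\in Y\setminus X}f(X-i+j)f(Y+i-j)\Big\}.
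\end{equation}
This says that $\log f$ is $M^\natural$-concave. If $\nu$ is
$M^\natural$-concave and $0<q\le1$, then $q^{-\nu}$, taken to be $0$ where
$\nu=-\infty$, is an exchange weight. So is the indicator function of the
independent sets of a matroid \cite[Example 1.1]{ACDEHW}. Given
$f,g\colon2^E\to\R_{\ge0}$, put
\[
w(X)=f(X)g(X),\qquad c_j=\sum_{|X|=j}w(X).
\]

\subsection{Previous results}
Schweitzer \cite[Theorem 1]{Sch} proved that if $f$ and $g$ are exchange
weights, then
\begin{equation}\label{eq:old}
c_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)c_{k-1}c_{k+1}
\qquad(0<k<n).
\end{equation}
This covers the common independent sets of two matroids. He also showed that
log-concavity fails for three matroids. To our knowledge \eqref{eq:old} is the
best known inequality for two general matroids or exchange weights.

More is known for $g=1$. For one matroid, \eqref{eq:old} is Mason's conjecture
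\cite{Mason}, proved by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} and
by Br\"and\'en and Huh \cite{BH}. It was extended to one exchange weight in
\cite{ACDEHW}. For one matroid $M$, Murai, Nagaoka and Yazawa \cite{MNY} found
the equality cases. Chan and Pak \cite{CP} replaced $n-k$ by $p-1$, where $p$
is the largest number of points of $M/S$ over independent $(k-1)$-sets $S$.
Dong, Liu and Mao \cite{DLM} recently proved a weighted inequality for the
flats of one matroid, which involves the numbers of points of its contractions
and also implies Mason's conjecture.

Larson \cite[Conjecture 1.5(3)]{Lar} conjectured that the numbers $a_j$ of
independent $j$-sets of a delta-matroid on
$\{1,\dots,d,\bar1,\dots,\bar d\}$ satisfy
\begin{equation}\label{eq:larson}
a_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{d-k}\Big)a_{k-1}a_{k+1}
\qquad(0<k<d).
\end{equation}
Two weaker inequalities are known for delta-matroids that have an
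\emph{enveloping matroid}. Eur, Fink, Larson and Spink \cite{EFLS} proved
\eqref{eq:larson} without the factor $1+1/k$. Larson \cite[Theorem 1.6]{Lar}
proved it with $2d-k$ in place of $d-k$. Not every delta-matroid has an
enveloping matroid \cite[Example 6.11]{EFLS}.

\subsection{New results}
Let $f$ be an exchange weight with $f(S)>0$. Define $p_f(S)$ to be the least
real number $p\ge1$ such that
\begin{equation}\label{eq:p}
f(S)\sum_{i\ne j}f(S+i+j)\,s_is_j\ \le\
\Big(1-\frac1p\Big)\Big(\sum_i f(S+i)\,s_i\Big)^2
\quad\text{for all }s\in\R^{E\setminus S}.
\end{equation}
Sums over $i\ne j$ are always over ordered pairs. Lemma~\ref{lem:local} shows
that $p_f(S)$ exists. If $f$ is the indicator of the independent sets of a
matroid $M$, and $S$ is not a basis, then $p_f(S)$ is the number of points of
$M/S$.

\begin{theorem}\label{thm:main}
Let $f$ be an exchange weight on $E$. Let $g\colon2^E\to\R_{\ge0}$ satisfy at
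least one of the following conditions.
\begin{enumerate}
\item[(a)] $g$ is an exchange weight.
\item[(b)] $g(\emptyset)>0$, and the restriction of $g$ to $2^T$ is an
exchange weight for every $T$ with $f(T)>0$.
\end{enumerate}
Let $0<k<n$ and suppose $c_{k-1}c_{k+1}>0$. Let $S$ be a random $(k-1)$-set,
chosen with probability $w(S)/c_{k-1}$. Then $1<p_f(S)\le n-k+1$ with
probability one, and
\begin{equation}\label{eq:main}
c_k^2\ \ge\ \Big(1+\frac1k\Big)\,
\mathbb E\Big[1+\frac1{p_f(S)-1}\Big]\,c_{k-1}c_{k+1}.
\end{equation}
\end{theorem}

Schweitzer's theorem is case (a) with each $p_f(S)$ replaced by its largest
possible value $n-k+1$. In case (a) one may also interchange $f$ and $g$. In
case (b), $g$ need not be an exchange weight, and even \eqref{eq:old} is new.

We now state the unweighted form. Call a nonempty simplicial complex $\cK$
\emph{locally matroidal over} a matroid $M$ if every face of $\cK$ is
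independent in $M$ and, for every independent set $T$ of $M$, the faces
contained in $T$ are the independent sets of a matroid on $T$. The common
independent sets of two matroids form a complex that is locally matroidal over
either of them. Example~\ref{ex:larger} shows that locally matroidal complexes
need not be intersections of any bounded number of matroids.

\begin{corollary}\label{cor:complex}
Let $\cK$ be locally matroidal over $M$, with $I_j$ faces of size $j$. Let
$k\ge1$ and $I_{k+1}>0$. For a face $S$ of size $k-1$, let $p(S)$ be the
number of points of $M/S$, and let $\bar p$ be the average of these numbers.
Then
\begin{equation}\label{eq:complex}
I_k^2\ \ge\ \Big(1+\frac1k\Big)I_{k+1}\sum_{S}\frac{p(S)}{p(S)-1}
\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{\bar p-1}\Big)I_{k-1}I_{k+1}.
\end{equation}
In particular, if $M$ has $N$ points, then the sequence $I_j/\binom Nj$,
$0\le j\le N$, is log-concave.
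\end{corollary}

When $\cK$ is the whole independence complex of $M$, inequality
\eqref{eq:complex} can also be derived by applying \cite[Theorem 1.4]{DLM} to
the free coextension of $M$. We claim no novelty for that special case.

\begin{corollary}\label{cor:delta}
Larson's conjecture \eqref{eq:larson} holds for every delta-matroid. The same
inequality holds for every symplectic matroid on
$\{1,\dots,d,\bar1,\dots,\bar d\}$ and every multimatroid with $d$ skew
classes. For a delta-matroid $D$ it also holds for the coefficients in $u$ of
the polynomial $U_D(u,v)$ of \cite{EFLS,Lar}, for each fixed $v\in[0,1]$.
\end{corollary}

The definitions are recalled in Section~\ref{sec:cor}. For ranked symplectic
matroids of rank three, log-concavity was proved by Raz
\cite[Theorem 6.3]{Raz}.

For two matroids we also obtain an improvement of \eqref{eq:old} that involves
only $n$ and the numbers $I_j$. Put $e_j=(j+1)I_{j+1}/I_j$. This is the mean
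number of ways to extend a common independent $j$-set by one element, so
$e_j\le n-j$. Inequality \eqref{eq:old} says that
$e_k\le e_{k-1}\big(1-\frac1{n-k+1}\big)$.

\begin{corollary}\label{cor:numerical}
Let $I_j$ count the common independent $j$-sets of two matroids on $n$
elements. If $k\ge1$ and $I_{k+1}>0$, then
\[
e_k\ \le\ e_{k-1}\Big(1-\frac{2}{n-k+1+e_{k-1}}\Big).
\]
\end{corollary}

Finally, Theorem~\ref{thm:main} determines when \eqref{eq:old} is tight.

\begin{theorem}\label{thm:equality}
Let $f,g$ be exchange weights, let $0<k<n$, and suppose $c_k>0$. Equality
holds in \eqref{eq:old} if and only if there are $\lambda,x>0$ such that
$w(X)=\lambda x^{|X|}$ for every $X\subseteq E$ of size $k-1$, $k$ or $k+1$.
For two matroids, this means that every $(k+1)$-set is independent in both.
\end{theorem}

\subsection{Method and credit}
Schweitzer's proof uses Lorentzian polynomials and requires both factors to be
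exchange weights on all of $2^E$. We instead solve a Poisson equation on three
consecutive levels of the Boolean lattice and apply a discrete Bochner
inequality to the solution. This examines $g$ only below sets in the support
of $f$.

The discrete Bochner method goes back to \cite{BCDP}. The Laplacian we use,
with upward rates from $f$ and downward rates from $g$, was used with this
method by Chen and Liu \cite{CL} to prove a Poincar\'e inequality for the
product $fg$. What we add is the truncation to three levels and a choice of
boundary data that yields log-concavity with sharp constants. This is
analogous to the use of a Neumann problem and Reilly's formula in the
Brunn--Minkowski theory of Kolesnikov and Milman \cite{KM}. The ultrametric in
Lemma~\ref{lem:local} and the bound $p_f(S)\le n-|S|$ come from \cite{ACDEHW};
we include a short proof.

\section{An inequality on three levels}

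This section uses no matroid theory. Let
$\cF=\cF_{k-1}\cup\cF_k\cup\cF_{k+1}$, where $\cF_j$ is a nonempty family of
$j$-subsets of $E$. The letters $S,R,T$ denote members of
$\cF_{k-1},\cF_k,\cF_{k+1}$ respectively. For $X,Y\in\cF$ write $X\lessdot Y$
if $X\subset Y$ and $|Y|=|X|+1$. We assume:
\begin{enumerate}
\item[(F1)] if $S\subset T$, then both $k$-sets between $S$ and $T$ belong to
$\cF_k$;
\item[(F2)] the graph on $\cF$ whose edges are the pairs $X\lessdot Y$ is
connected.
\end{enumerate}

\begin{proposition}\label{prop:three}
Let $f,g$ be positive functions on $\cF$, extended by zero outside $\cF$, and
let $w=fg$. Suppose that positive numbers $\alpha(S)$ and $\beta(T)$ satisfy
\begin{align}
\alpha(S)\,f(S)\sum_{i\ne j}f(S+i+j)\,s_is_j
&\le\Big(\sum_if(S+i)\,s_i\Big)^2
&&\text{for all }s\in\R^{E\setminus S},\label{eq:U}\\
\beta(T)\,g(T)\sum_{i\ne j}g(T-i-j)\,t_it_j
&\le\Big(\sum_ig(T-i)\,t_i\Big)^2
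&&\text{for all }t\in\R^{T},\label{eq:D}
\end{align}
for every $S$ and every $T$. Then
\[
\Big(\sum_Rw(R)\Big)^2\ \ge\
\Big(\sum_S\alpha(S)w(S)\Big)\Big(\sum_T\beta(T)w(T)\Big).
\]
\end{proposition}

\begin{proof}
Put $A=\sum_S\alpha(S)w(S)$, $B=\sum_T\beta(T)w(T)$ and $C=\sum_Rw(R)$.

\emph{Step 1: a Poisson equation.} For $\phi\colon\cF\to\R$ define
\[
a(X)=\sum_{Y:\,X\lessdot Y}\frac{f(Y)}{f(X)}\big(\phi(Y)-\phi(X)\big),\qquad
b(Y)=\sum_{X:\,X\lessdot Y}\frac{g(X)}{g(Y)}\big(\phi(Y)-\phi(X)\big).
\]
Thus $a=0$ on $\cF_{k+1}$ and $b=0$ on $\cF_{k-1}$. Give the edge
$X\lessdot Y$ the weight $\omega(X,Y)=\omega(Y,X)=g(X)f(Y)>0$. Then
\[
w(X)\big(a(X)-b(X)\big)
=\sum_{Y\text{ adjacent to }X}\omega(X,Y)\big(\phi(Y)-\phi(X)\big).
\]
The right side is the weighted graph Laplacian of $\phi$. This operator is
symmetric, and by (F2) its kernel consists of the constants. Its image
therefore consists of all functions with sum zero. Hence we can choose $\phi$
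so that, for all $S,R,T$,
\begin{equation}\label{eq:poisson}
a(S)=\frac{\alpha(S)}{\sqrt A},\qquad
a(R)-b(R)=\frac{\sqrt B-\sqrt A}{C},\qquad
b(T)=\frac{\beta(T)}{\sqrt B}.
\end{equation}
Indeed, the prescribed values of $w(a-b)$ sum to
$\sqrt A+(\sqrt B-\sqrt A)-\sqrt B=0$. We now bound
\[
Q=\sum_Rw(R)\,a(R)\,b(R)
\]
from both sides.

\emph{Step 2: the lower bound.} Summing $\omega(S,R)(\phi(R)-\phi(S))$ over
all edges $S\lessdot R$ in two ways gives
$\sum_Rw(R)b(R)=\sum_Sw(S)a(S)=\sqrt A$. By \eqref{eq:poisson} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
Q=\sum_Rw(R)b(R)^2+\frac{\sqrt B-\sqrt A}{C}\sqrt A
\ \ge\ \frac AC+\frac{\sqrt{AB}-A}{C}=\frac{\sqrt{AB}}{C}.
\end{equation}

\emph{Step 3: the upper bound.} By the definitions of $a$ and $b$,
\[
Q=\sum_{S\lessdot R\lessdot T}g(S)f(T)
\big(\phi(R)-\phi(S)\big)\big(\phi(T)-\phi(R)\big).
\]
Fix $S\subset T$. By (F1) there are exactly two members $R,R'$ of $\cF_k$
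between them. Put
\[
x=\phi(R)-\phi(S),\quad y=\phi(T)-\phi(R),\quad
x'=\phi(R')-\phi(S),\quad y'=\phi(T)-\phi(R').
\]
Since $x+y=x'+y'$, we have $x-y'=x'-y$. So $(x-y')(x'-y)\ge0$, which says
\[
xy+x'y'\le xx'+yy'.
\]
Multiply by $g(S)f(T)$ and sum over all pairs $S\subset T$. Write
$s^S_i=\phi(S+i)-\phi(S)$ and $t^T_i=\phi(T)-\phi(T-i)$, taking these to be
zero when $S+i$ or $T-i$, respectively, is not in $\cF$. We obtain
\[
Q\le\frac12\sum_Sg(S)\sum_{i\ne j}f(S+i+j)\,s^S_is^S_j
+\frac12\sum_Tf(T)\sum_{i\ne j}g(T-i-j)\,t^T_it^T_j.
\]
Now $\sum_if(S+i)s_i^S=f(S)a(S)$ and $\sum_ig(T-i)t_i^T=g(T)b(T)$. So
\eqref{eq:U}, \eqref{eq:D} and \eqref{eq:poisson} give
\[
Q\le\frac12\sum_S\frac{w(S)a(S)^2}{\alpha(S)}
+\frac12\sum_T\frac{w(T)b(T)^2}{\beta(T)}=\frac12+\frac12=1.
\]
Together with \eqref{eq:lower}, this gives $\sqrt{AB}\le C$.
\end{proof}

\section{Exchange weights}

For $h\colon2^E\to\R_{\ge0}$ and $0<\eps\le1$, define
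\[
h^{\uparrow}_\eps(X)=\max_{Y\subseteq X}\eps^{|X\setminus Y|}h(Y),\qquad
h^{\downarrow}_\eps(X)=\max_{Y\supseteq X}\eps^{|Y\setminus X|}h(Y).
\]
Both tend to $h$ as $\eps\to0$. The restriction of $h^\uparrow_\eps$ to $2^T$
depends only on the restriction of $h$ to $2^T$.

We use the following standard fact \cite[Theorems 6.13 and 6.15]{Mur}. If
$\nu_1,\nu_2$ are $M^\natural$-concave functions on $\mathbb Z^E$ with bounded
effective domains, then their convolution
$x\mapsto\max_y\big(\nu_1(y)+\nu_2(x-y)\big)$ is $M^\natural$-concave, and so
is its restriction to any box meeting its effective domain.

\begin{lemma}\label{lem:basic}
Let $f$ be an exchange weight.
\begin{enumerate}
\item[(i)] The restrictions of $f$ to the families $2^T$, the function
$f^*(X)=f(E\setminus X)$, and the functions $f^\uparrow_\eps$ and
$f^\downarrow_\eps$ are exchange weights.
\item[(ii)] If $S\subseteq X\subseteq Y$ and $f(S)f(Y)>0$, then $f(X)>0$.
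\item[(iii)] If the support of $f$ is nonempty and closed under taking
subsets, then it is the family of independent sets of a matroid.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $f\ne0$. The claim for restrictions is immediate. For $f^*$,
apply \eqref{eq:exchange} to $(E\setminus Y,E\setminus X,i)$. The function
$\log f^\uparrow_\eps$ is the restriction to $\{0,1\}^E$ of the convolution of
$\log f$ with the linear function $X\mapsto|X|\log\eps$ on $\{0,1\}^E$, so it
is $M^\natural$-concave. Finally,
$f^\downarrow_\eps=((f^*)^\uparrow_\eps)^*$.

(ii) For $i\in Y\setminus X$, apply \eqref{eq:exchange} to $(Y,S,i)$. Since
$S\setminus Y=\emptyset$, we get $f(Y-i)>0$. Repeat until $X$ is reached.

(iii) Let $X,Y$ lie in the support with $|X|>|Y|$. We show by induction on
$|Y\setminus X|$ that $Y$ can be augmented from $X\setminus Y$. Take
$i\in X\setminus Y$. By \eqref{eq:exchange}, either $f(Y+i)>0$ and we are
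done, or $X'=X-i+j$ lies in the support for some $j\in Y\setminus X$. In the
second case the induction hypothesis applies to $X'$ and $Y$, and
$X'\setminus Y\subseteq X\setminus Y$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f$ be an exchange weight with $f(S)>0$, and let
$V=\{i\notin S: f(S+i)>0\}$. If $V=\emptyset$, then $p_f(S)=1$. If
$V\ne\emptyset$, then the following hold.
\begin{enumerate}
\item[(i)] $p_f(S)$ exists, and $p_f(S)\le|V|\le n-|S|$.
\item[(ii)] If $f$ is the indicator of the independent sets of a matroid $M$,
then $p_f(S)$ is the number of points of $M/S$.
\item[(iii)] If $p_f(S)=n-|S|$, then $V=E\setminus S$, and
$f(S)f(S+i+j)=f(S+i)f(S+j)$ for all distinct $i,j\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:exchange} to $(S+i+j,S,i)$ gives
$f(S)f(S+i+j)\le f(S+i)f(S+j)$. So only indices in $V$ contribute to
\eqref{eq:p}, which settles the case $V=\emptyset$. Otherwise define, for
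$i,j\in V$,
\[
\rho_{ii}=0,\qquad
\rho_{ij}=\frac{f(S)f(S+i+j)}{f(S+i)f(S+j)}\in[0,1]\quad(i\ne j).
\]
With $u_i=f(S+i)s_i$, inequality \eqref{eq:p} becomes
\begin{equation}\label{eq:pu}
\sum_{i,j\in V}(1-\rho_{ij})u_iu_j\ \ge\ \frac1p\Big(\sum_{i\in V}u_i\Big)^2
\quad\text{for all }u\in\R^V.
\end{equation}
For distinct $i,j,l\in V$, applying \eqref{eq:exchange} to $(S+i+j,S+l,i)$
gives
\[
f(S+i+j)f(S+l)\le\max\{f(S+j)f(S+i+l),\ f(S+j+l)f(S+i)\}.
\]
Equivalently, $\rho_{ij}\le\max\{\rho_{il},\rho_{jl}\}$. Hence for each
$\theta\in[0,1)$ the relation $\rho_{ij}\le\theta$ is an equivalence relation
on $V$. Let $\Pi_\theta$ be its set of classes. Since $1-\rho_{ij}$ is the
length of the interval $\{\theta\in[0,1):\rho_{ij}\le\theta\}$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:layer}
\sum_{i,j\in V}(1-\rho_{ij})u_iu_j
=\int_0^1\sum_{P\in\Pi_\theta}\Big(\sum_{i\in P}u_i\Big)^2d\theta
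\ \ge\ \Big(\sum_{i\in V}u_i\Big)^2\int_0^1\frac{d\theta}{|\Pi_\theta|}.
\end{equation}
So the closed set of $p\ge1$ satisfying \eqref{eq:pu} is nonempty, and
\[
\frac1{p_f(S)}\ \ge\ \int_0^1\frac{d\theta}{|\Pi_\theta|}\ \ge\ \frac1{|V|}.
\]
This proves (i). If $\rho_{ij}<1$ for some $i\ne j$, then the last inequality
is strict, which proves (iii). In case (ii), $\Pi_\theta$ is the set of points
of $M/S$ for every $\theta\in[0,1)$. Equality holds in \eqref{eq:layer} when
$u$ has sum $1$ on each point, so the bound is attained.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We perturb $f$ and $g$ so that Proposition~\ref{prop:three} applies. The
weight $f$ is extended only downwards, because this leaves the numbers
$p_f(S)$ unchanged.

\emph{Perturbing $f$.} Let $f_\eps=f^\downarrow_\eps$. Its support $\cI$
consists of all subsets of members of the support of $f$, and does not depend
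on $\eps$. By Lemma~\ref{lem:basic}, $f_\eps$ is an exchange weight and $\cI$
is the family of independent sets of a matroid. This matroid has rank at least
$k+1$, since $c_{k+1}>0$.

Every $(k-1)$-set $S\in\cI$ therefore lies in a $(k+1)$-set of $\cI$. So the
left side of \eqref{eq:p} for $f_\eps$ is positive at $s=(1,\dots,1)$. With
Lemma~\ref{lem:local}(i), this gives
\[
1<p_{f_\eps}(S)\le n-k+1.
\]

Let $\cS$ be the family of $(k-1)$-sets with $f(S)>0$. Take $\eps$ small
enough that $f_\eps=f$ on the support of $f$. Suppose $S\in\cS$,
$X\supseteq S$ and $f(X)=0$. By Lemma~\ref{lem:basic}(ii), $f$ vanishes on all
supersets of $X$, so $f_\eps(X)=0$. Thus $f_\eps=f$ on all supersets of $S$,
and
\[
p_{f_\eps}(S)=p_f(S)\qquad(S\in\cS).
\]
This proves the bounds on $p_f(S)$ stated in the theorem.

\emph{Perturbing $g$.} Put $g_\eps=(g^\downarrow_\eps)^\uparrow_\eps$ in case
(a), and $g_\eps=g^\uparrow_\eps$ in case (b). In case (a) we have $g\ne0$, so
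$g_\eps^\downarrow(\emptyset)>0$. Hence in both cases $g_\eps$ is positive on
all of $2^E$, and $g_\eps\to g$ as $\eps\to0$. By Lemma~\ref{lem:basic}(i),
the restriction of $g_\eps$ to $2^T$ is an exchange weight for every
$T\in\cI$.

\emph{Applying Proposition~\ref{prop:three}.} Let $\cF$ consist of the members
of $\cI$ of sizes $k-1$, $k$ and $k+1$. Condition (F1) holds because $\cI$ is
closed under taking subsets. For (F2), note that $\cF_k$ is the set of bases
of a truncation of the matroid. Any two of its members are thus joined by a
sequence of single-element exchanges, each passing through a member of
$\cF_{k-1}$. Moreover, every member of $\cF_{k-1}\cup\cF_{k+1}$ is adjacent to
a member of $\cF_k$.

We use the restrictions of $f_\eps$ and $g_\eps$ to $\cF$. By \eqref{eq:p},
condition \eqref{eq:U} holds with
$\alpha(S)=p_{f_\eps}(S)/(p_{f_\eps}(S)-1)$. For $T\in\cF_{k+1}$, the function
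$h(X)=g_\eps(T\setminus X)$ is a positive exchange weight on the ground set
$T$. Lemma~\ref{lem:local}(i) gives $p_h(\emptyset)\le k+1$. All the sets
$T-i$ and $T-i-j$ lie in $\cF$, so \eqref{eq:D} holds with
$\beta(T)=(k+1)/k$.

Apply the proposition and discard the positive terms with $S\notin\cS$. With
$w_\eps=f_\eps g_\eps$, which vanishes outside $\cI$, we get
\[
\Big(\sum_{|R|=k}w_\eps(R)\Big)^2\ \ge\
\Big(\sum_{S\in\cS}\frac{p_f(S)}{p_f(S)-1}\,w_\eps(S)\Big)\cdot
\frac{k+1}{k}\sum_{|T|=k+1}w_\eps(T).
\]
Letting $\eps\to0$ gives \eqref{eq:main}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Let $f$ be the indicator of the independent sets of $M$, and let $g$ be the
indicator of $\cK$. Then condition (b) holds and $c_j=I_j$. The first
inequality in \eqref{eq:complex} follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:local}(ii). The second is Jensen's inequality for the convex
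function $p\mapsto p/(p-1)$ on $(1,\infty)$.

An independent $(k-1)$-set $S$ meets $k-1$ distinct points of $M$, whose
elements are removed or become loops in $M/S$. Hence $p(S)\le N-k+1$. This
gives the last assertion when $I_{k+1}>0$, and the required inequality is
trivial when $I_{k+1}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Let $E$ be partitioned into $d$ nonempty classes. Call a set \emph{admissible}
if it meets each class at most once. The admissible sets are the independent
sets of a partition matroid $M$ with $d$ points. Let $\cK$ be locally
matroidal over $M$, and let $r(X)$ be the largest size of a face of $\cK$
contained in $X$. For $0\le v\le1$ put
\[
a_j(v)=\sum_{X\text{ admissible},\ |X|=j}v^{|X|-r(X)},\qquad 0^0=1.
\]
Thus $a_j(0)$ counts the faces of size $j$.

The function $g(X)=v^{|X|-r(X)}$ is the indicator $\mathbf 1_\cK$ if $v=0$,
and it is $(\mathbf 1_\cK)^\uparrow_v$ if $v>0$. Let $f$ be the indicator of
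the admissible sets. Then $g$ satisfies (b), by Lemma~\ref{lem:basic}(i). For
$0<k<d$ we have $p_f(S)=d-k+1$ for every admissible $(k-1)$-set $S$. So
Theorem~\ref{thm:main} shows that the numbers $a_j(v)$ satisfy
\eqref{eq:larson}. It remains to check that each of the three kinds of
independence complex is locally matroidal over $M$.

\emph{Multimatroids.} The classes are the skew classes. It is part of
Bouchet's definition \cite{Bou} that a multimatroid restricts to a matroid on
every admissible set.

\emph{Symplectic matroids.} The classes are the pairs $\{i,\bar i\}$. Call a
linear order on $E$ admissible if the involution $i\leftrightarrow\bar i$
reverses it. A symplectic matroid \cite[Chapter 3]{BGW} is a nonempty family
$\mathcal B$ of admissible sets of equal size with the following maximality
property. For every admissible order, a single member $B$ of $\mathcal B$
maximizes $|B\cap P|$ over $\mathcal B$ for all initial segments $P$ at once.
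The independent sets are the subsets of members of $\mathcal B$.

Let $X,Y$ be independent, with $X\cup Y$ admissible and $|X|<|Y|$. List first
$X$, then $Y\setminus X$, then one element from each remaining class, and
finally the images of these $d$ elements under the involution, in reverse
order. This order is admissible. The corresponding $B$ contains $X$ and
satisfies $|B\cap(X\cup Y)|\ge|Y|>|X|$. So $X+y\subseteq B$ for some
$y\in Y\setminus X$. This is the augmentation axiom inside each admissible
set.

\emph{Delta-matroids.} These are the symplectic matroids in which the members
of $\mathcal B$, called feasible sets, have size $d$ \cite[Chapter 4]{BGW}.
The previous case therefore applies; see also \cite[Proposition 2.8]{Lar}.
Here $r(X)=\max_{B\in\mathcal B}|X\cap B|$, so Larson's rank function is
$g_D(X)=2r(X)-|X|$. His Definition~1.3 then reads
$U_D(u,v)=\sum_ja_j(v)u^{d-j}$, which gives the last assertion.
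\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numerical}]
Call the matroids $M_1$ and $M_2$. For a common independent $(k-1)$-set $S$,
let $V_l(S)$ be the set of $i\notin S$ such that $S+i$ is independent in
$M_l$. Then $M_l/S$ has at most $|V_l(S)|$ points, and
\[
|V_1(S)|+|V_2(S)|\le n-k+1+|V_1(S)\cap V_2(S)|.
\]
The average of the last term over $S$ is $kI_k/I_{k-1}=e_{k-1}$. So for at
least one of the two matroids, the average in Corollary~\ref{cor:complex}
satisfies $\bar p\le(n-k+1+e_{k-1})/2$. Inequality \eqref{eq:complex} gives
$e_k\le e_{k-1}(1-1/\bar p)$, and the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:equality}}

If $w$ has the stated form, then $c_j=\lambda x^j\binom nj$ for
$j=k-1,k,k+1$, and equality holds.

Conversely, suppose that equality holds in \eqref{eq:old} and $c_k>0$. Then
$c_{k-1}c_{k+1}>0$. Apply Theorem~\ref{thm:main} to $(f,g)$ and to $(g,f)$. It
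forces $p_f(S)=p_g(S)=n-k+1\ge2$ for every $(k-1)$-set $S$ with $w(S)>0$. By
Lemma~\ref{lem:local}(iii), each such $S$ satisfies
\begin{equation}\label{eq:modular}
w(S)\,w(S+i+j)=w(S+i)\,w(S+j)>0\qquad\text{for all distinct }i,j\notin S.
\end{equation}
The pair $(f^*,g^*)$ gives equality in \eqref{eq:old} at the index $n-k$. The
same argument therefore shows that if $|T|=k+1$ and $w(T)>0$, then $w$ is
positive on all $(k-1)$-subsets of $T$.

Now let $|S|=k-1$, $w(S)>0$, $l\in S$ and $i\notin S$. Choose $j\notin S+i$,
which is possible because $k<n$. Then $w(S+i+j)>0$, and hence $w(S-l+i)>0$. By
repeated exchanges, $w$ is positive on all $(k-1)$-sets. So
\eqref{eq:modular} holds for all of them, and $w$ is positive on all three
levels.

Fix $i\in E$, and consider the ratio $w(X+i)/w(X)$ for sets $X\subseteq E-i$
of size $k-1$ or $k$. By \eqref{eq:modular}, it takes the same value at $S$
and at $S+j$. These sets $X$ form a connected graph under inclusion, so the
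ratio is a constant $x_i>0$. It follows that $w(X)/\prod_{i\in X}x_i$ is a
constant $\lambda>0$ on the three levels.

Thus, for $j=k-1,k,k+1$, the number $c_j/\lambda$ is the $j$-th elementary
symmetric function of the $x_i$, and \eqref{eq:old} is Newton's inequality.
For positive numbers, Newton's inequality is strict unless all the numbers are
equal \cite[Theorem 51]{HLP}. So all $x_i$ are equal, as required. \qed

\section{Examples}

\begin{example}[The class is larger]\label{ex:larger}
Let $M$ be the uniform matroid of rank two on $\{0,1,\dots,t\}$. Let $\cK$
consist of $\{0\}$ and all subsets of $\{1,\dots,t\}$ of size at most two.
Every nonempty complex on at most two elements is a matroid, so $\cK$ is
locally matroidal over $M$. Suppose $\cK$ is an intersection of matroids. Each
$i\ge1$ must be parallel to $0$ in one of them. No two such elements can be
parallel to $0$ in the same matroid, since they form a face. So at least $t$
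matroids are needed. Taking joins of complexes, over direct sums of matroids,
gives examples of higher dimension.
\end{example}

\begin{example}[The constant is sharp]
Let $t\ge2$ and $k=2$, and let $\cK$ be the independence complex of
$M=U_{2,t}\oplus U_{1,t-1}$. Then
\[
I_1=2t-1,\qquad I_2=3\tbinom t2,\qquad I_3=(t-1)\tbinom t2.
\]
There are $t$ singletons with $p(S)=2$ and $t-1$ singletons with $p(S)=t$. So
$\sum_Sp(S)/(p(S)-1)=3t$, and the first inequality in \eqref{eq:complex} is an
equality. As $t\to\infty$, the ratio $I_2^2/(I_1I_3)$ tends to $9/4$, while
the constants of Schweitzer and of Chan and Pak tend to $3/2$.

For an example with two nontrivial matroids, take the matchings of the
complete bipartite graph $K_{a,b}$, with $0<k<a\le b$. Here
\[
\frac{I_k^2}{I_{k-1}I_{k+1}}
=\Big(1+\frac1k\Big)\Big(1+\frac1{a-k}\Big)\Big(1+\frac1{b-k}\Big).
\]
Corollary~\ref{cor:complex} gives the first two factors, so it is sharp as
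$b\to\infty$. In that limit \eqref{eq:old} gives only the first.
\end{example}

\begin{example}[The condition $g(\emptyset)>0$ in (b) cannot be dropped]
Let $E=\{1,2,3,4\}$. Let $f$ be the indicator of the sets of size at most
three, and let $g$ be the indicator of the family $\{\{1\},\{2,3,4\}\}$. If
$f(T)>0$, then the restriction of $g$ to $2^T$ is nonzero on at most one set,
so it is an exchange weight. However, $c_1=c_3=1$ and $c_2=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant,
\emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for
independent sets of matroids}, Proc. Amer. Math. Soc. 152 (2024), 1969--1981.

\bibitem{ACDEHW} F. Ardila-Mantilla, S. Cristancho, G. Denham, C. Eur, J. Huh
and B. Wang, \emph{Tree metrics and log-concavity for matroids},
arXiv:2601.02547.

\bibitem{BGW} A. V. Borovik, I. M. Gelfand and N. White,
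\emph{Coxeter Matroids}, Birkh\"auser, 2003.

\bibitem{Bou} A. Bouchet, \emph{Multimatroids I. Coverings by independent
sets}, SIAM J. Discrete Math. 10 (1997), 626--646.

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta,
\emph{Spectral gap estimates for interacting particle systems via a
Bochner-type identity}, J. Funct. Anal. 232 (2006), 222--258.

\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials},
Ann. of Math. 192 (2020), 821--891.

\bibitem{CP} S. H. Chan and I. Pak, \emph{Log-concave poset inequalities},
arXiv:2110.10740.

\bibitem{CL} X. Chen and K. Liu, \emph{An FPRAS for counting common bases of
two matroids}, arXiv:2610.06724.

\bibitem{DLM} Y. Dong, Y. Liu and J. Mao, \emph{A weighted inequality for
matroid flats and log-concavity of Whitney numbers}, arXiv:2610.29893.

\bibitem{EFLS} C. Eur, A. Fink, M. Larson and H. Spink, \emph{Signed
permutohedra, delta-matroids, and beyond}, Proc. London Math. Soc. 128 (2024).

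\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and
Brunn--Minkowski inequalities on the boundary of weighted Riemannian
manifolds}, Amer. J. Math. 140 (2018), 1147--1185.

\bibitem{Lar} M. Larson, \emph{Rank functions and invariants of
delta-matroids}, arXiv:2305.01008.

\bibitem{Mason} J. H. Mason, \emph{Matroids: unimodal conjectures and
Motzkin's theorem}, in: Combinatorics (Oxford, 1972), Inst. Math. Appl., 1972,
207--220.

\bibitem{MNY} S. Murai, T. Nagaoka and A. Yazawa, \emph{Strictness of the
log-concavity of generating polynomials of matroids}, J. Combin. Theory Ser. A
181 (2021), 105351.

\bibitem{Mur} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Raz} O. Raz, \emph{The geometry of ranked symplectic matroids},
arXiv:2411.09396.

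\bibitem{Sch} A. Schweitzer, \emph{A note on the ultra log-concavity of
matroid intersection}, arXiv:2608.23262.

\end{thebibliography}
\end{document}
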